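\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\spin}{\mathfrak{s}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\newcommand{\CFD}{\widehat{\mathit{CFD}}}
\newcommand{\CFA}{\widehat{\mathit{CFA}}}
\newcommand{\CFDD}{\widehat{\mathit{CFDD}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Bordered Floer homology and the elliptic involution]{Bordered Floer homology and the elliptic involution:\\ an explicit equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

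\begin{abstract}
Hanselman, Rasmussen, and Watson proved that spin$^c$ conjugation acts on the bordered Floer homology of a manifold with torus boundary as the elliptic involution, so that $\HFhat$ is unchanged by genus one mutation. We give a short proof by writing down the homotopy equivalence. The formula works because the two basepoint maps on knot Floer homology commute. The argument needs neither the classification of type D structures by immersed curves nor the minus version of the bordered theory.
\end{abstract}

\maketitle

Let $M$ be a compact, connected, oriented three-manifold with torus boundary. Given a parametrization $(\alpha,\beta)$ of $\partial M$, Lipshitz, Ozsv\'ath, and Thurston define a type D structure $\CFD(M,\alpha,\beta)$ over the field $\F$ with two elements, with one summand for each spin$^c$ structure \cite{LOT}. Hanselman, Rasmussen, and Watson repackage it as a collection $\HFhat(M)$ of immersed curves with local systems in the punctured torus $\partial M\setminus z$ \cite{HRW1}. Our subject is the symmetry that they establish in \cite[Theorem 7 and Section 3.2]{HRW2}. Write $\bar\spin$ for the conjugate of $\spin$, and $\mathbf{E}$ for the type DA bimodule of the elliptic involution.

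\begin{theorem}[Hanselman--Rasmussen--Watson]\label{thm:main}
For every $(M,\alpha,\beta)$ and every $\spin\in\operatorname{Spin}^c(M)$,
\[\CFD(M,\alpha,\beta;\bar\spin)\simeq\CFD(M,-\alpha,-\beta;\spin)\simeq\mathbf{E}\boxtimes\CFD(M,\alpha,\beta;\spin).\]
In particular, the elliptic involution fixing $z$ carries $\HFhat(M)$, with its local systems, to itself.
\end{theorem}

\begin{corollary}[{\cite[Corollary 9]{HRW2}}]\label{cor:mutation}
If $M_0$ and $M_1$ have torus boundary and the gluing maps $h$ and $\bar h$ differ by the elliptic involution, then $\HFhat(M_0\cup_hM_1)\cong\HFhat(M_0\cup_{\bar h}M_1)$.
\end{corollary}

For knot complements in $S^3$ the symmetry is due to Xiu \cite{Xiu}. The general proof in \cite{HRW2} has four steps. Conjugation is expressed as a bimodule, using \cite{LOT-mor}. A comparison of Heegaard diagrams shows that this bimodule differs from $\mathbf E$ by the half-identity bimodule. The classification by curves and the arrow-sliding algorithm of \cite{HRW1} then show that the half-identity fixes every decorated curve except possibly a small circle around $z$. Finally, such circles are excluded by a relation from the minus theory (see \cite{LOT-minus}), for which a direct argument is outlined using holomorphic curves asymptotic to a closed Reeb orbit.

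We keep the first step. The second and third are replaced by a single formula, valid in any basis and with no exceptional case. That formula requires one identity between coefficient maps,
\begin{equation}\label{eq:commute}
D_3D_2D_1D_0=D_1D_0D_3D_2,
\end{equation}
which is half of the relation used in the fourth step. We deduce it from $\partial^2=0$ in a closed Heegaard diagram, so no new compactness or gluing statement is needed. Curves in the torus appear only when the result is translated into the last sentence of Theorem \ref{thm:main}.

\subsection*{Summary by example: a square and a circle}
Throughout, maps act on the right, so $D_3D_2$ means $D_3$ followed by $D_2$. The knot Floer complex of the figure eight knot contains a square, with horizontal arrows $a\to b$, $c\to d$ and vertical arrows $a\to c$, $b\to d$. In the type D structure of the complement, $D_3D_2$ follows the horizontal arrows and $D_1D_0$ follows the vertical ones. Both sides of \eqref{eq:commute} send $a$ to $d$.

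The small circle, on the other hand, is the type D structure
\[x\xrightarrow{\ 3\ }u\xrightarrow{\ 2\ }y\xrightarrow{\ 1\ }v\xleftarrow{\ 123\ }x,\]
with the two copies of $x$ identified and with $vD_0=x$. The left side of \eqref{eq:commute} fixes $x$, while the right side kills it. As shown in \cite{HRW2}, the conjugation and elliptic bimodules disagree on this object. Some geometric input such as \eqref{eq:commute} is therefore unavoidable.

\subsection*{Section \ref{sec:coeff}: Coefficient maps}
We recall what is needed from bordered Floer theory and describe both sides of Theorem \ref{thm:main} in terms of one Heegaard diagram. The elliptic involution just moves the basepoint.

\subsection*{Section \ref{sec:knot}: Knot Floer homology}
We identify $D_3D_2$ and $D_1D_0$ with the two basepoint maps of a knot, which gives \eqref{eq:commute}. The fact that these maps commute, and its proof, are known from work of Sarkar \cite[Lemma 4.4]{Sarkar} and Zemke \cite{Zemke}. The relation between chords of length two and basepoints is familiar from \cite[Chapter 11]{LOT}; compare \cite{CH,GK}. Those accounts glue on a solid torus. We fill in the puncture of the Heegaard surface instead, which treats both basepoints at once.

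\subsection*{Section \ref{sec:sym}: The symmetry}
We write down the equivalence and check it.

\section{Coefficient maps}\label{sec:coeff}

\subsection{Modules over the torus algebra}
A \emph{word} is a string $i,i+1,\dots,j$ of at most four consecutive elements of $\Z/4\Z$, such as $12$ or $301$. The empty word is allowed. Let $\sB$ be the algebra with basis consisting of orthogonal idempotents $\iota_0,\iota_1$ and an element $\rho_I=\iota_{i-1}\rho_I\iota_j$ for each nonempty word $I=i\cdots j$, where subscripts of idempotents are read modulo $2$. Put $\rho_\emptyset=1$. The product $\rho_I\rho_J$ is $\rho_{IJ}$ if $IJ$ is a word, and zero otherwise. The element $U=\sum_{|I|=4}\rho_I$ is central. The torus algebra $\Alg$ is the quotient of $\sB$ by the words containing $0$. Tensor products are taken over the idempotents.

A type D structure over $\Alg$ is a vector space $V=V_0\oplus V_1$, here always finite dimensional, with \emph{coefficient maps} $D_I$ indexed by the words not containing $0$. The map $D_\emptyset$ preserves the splitting, $D_{i\cdots j}$ takes $V_{i-1}$ to $V_j$, and
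\[(a\otimes x)\partial=\sum_I a\rho_I\otimes xD_I\]
is required to be a differential on $\Alg\otimes V$. A morphism from $(V',D')$ to $(V'',D'')$ is a family of maps $G_I\colon V'\to V''$, with the same behaviour on idempotents, such that
\begin{equation}\label{eq:morphism}
\sum_{JK=I}\big(D'_JG_K+G_JD''_K\big)=0\qquad\text{for all }I.
\end{equation}

\subsection{Moving the basepoint}\label{sub:basepoint}
Fix a provincially admissible bordered diagram $\sH$ for $(M,\alpha,\beta)$, of genus $g>1$. We regard its surface $\Sigma$ as punctured at a point $p$. Choose the complex structure so that a neighbourhood of $p$ is a disk in $\mathbb C$ in which the two $\alpha$-arcs are the real and imaginary axes. The four quadrants are labelled $0,1,2,3$ in cyclic order, as in \cite[Chapter 11]{LOT}, with the basepoint in quadrant $0$. We use a generic admissible almost complex structure on $\Sigma\times[0,1]\times\R$. By definition, it is a product near $p$.

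Let $W=W_0\oplus W_1$ be spanned by the generators of $\sH$. The count of holomorphic curves that defines the coefficient maps of $\CFD(\sH)$ can be made for every word, by allowing curves to cover quadrant $0$. We use the following result about these generalized coefficient maps.

\begin{theorem}[{\cite[Section 11.6]{LOT}; see also \cite[Appendix A]{HRW1}}]\label{thm:relations}
For every word $I$,
\begin{equation}\label{eq:relations}
\sum_{JK=I}D_JD_K=\begin{cases}0&\text{if }|I|\le3,\\ \operatorname{id}&\text{if }|I|=4.\end{cases}
\end{equation}
\end{theorem}

These maps preserve the splitting of $W$ by $\operatorname{Spin}^c(M)$, since a domain can be made to avoid the basepoint by subtracting copies of $\Sigma$.

Let $\sH^e$ be the same diagram with its basepoint in quadrant $2$. The parametrizing curves are ordered and oriented by the order in which one meets the ends of the $\alpha$-arcs, starting from the basepoint \cite[Section 2.2]{HRW1}. Moving past two ends keeps the order of the curves and reverses both orientations. Hence $\sH^e$ represents $(M,-\alpha,-\beta)$. The spin$^c$ structure of a generator is unchanged, because the basepoint enters its definition only through a flow line in $\partial M$ \cite[Section 4.3]{LOT}. The labels of the quadrants are shifted by $2$, so by definition $\CFD(\sH^e)$ has coefficient maps $D^e_\emptyset=D_\emptyset$ and
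\begin{equation}\label{eq:elliptic}
D^e_1=D_3,\quad D^e_2=D_0,\quad D^e_3=D_1,\quad D^e_{12}=D_{30},\quad D^e_{23}=D_{01},\quad D^e_{123}=D_{301}.
\end{equation}

The usual cancellation lemma simplifies both type D structures simultaneously. We include the argument.

\begin{lemma}\label{lem:cancel}
The space $V=H_*(W,D_\emptyset)$ carries maps $D_I$ satisfying \eqref{eq:relations} such that $D_\emptyset=0$, the maps $D_0,D_1,D_2,D_3$ are those induced on homology, and
\[(V,D)\simeq\CFD(\sH),\qquad (V,D^e)\simeq\CFD(\sH^e),\]
compatibly with spin$^c$ structures. Moreover, a morphism $G$ of type D structures is a homotopy equivalence whenever $G_\emptyset$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Work in one spin$^c$ structure. Equation \eqref{eq:relations} says that the endomorphism $\partial=\sum\rho_I\otimes D_I$ of $\sB\otimes W$ has square $U$. Write $W=V\oplus X\oplus XD_\emptyset$, with $V\oplus XD_\emptyset=\ker D_\emptyset$. The nonempty words span a nilpotent ideal, so
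\[\sB\otimes W=(\sB\otimes V)\oplus K,\qquad K=(\sB\otimes X)\oplus(\sB\otimes X)\partial,\]
and $\partial$ is injective on $\sB\otimes X$. Since $\partial^2=U$, the submodule $K$ is $\partial$-invariant. Give $\sB\otimes V$ the quotient endomorphism. The quotient map $q$ has constant term the projection $W\to V$, and the coefficients of $1$ and $\rho_i$ in $q\partial=\partial q$ give the claims about $D_\emptyset$ and $D_i$. Killing either the words containing $0$ or the words containing $2$ kills $U$. This makes $K$ contractible and $q$ a homotopy equivalence.

The same argument over $\Alg$ shows that a type D structure with acyclic $D_\emptyset$ is contractible. Applying this to the cone of $G$ proves the last statement.
\end{proof}

\subsection{Spin$^c$ conjugation}
We need two more results of Lipshitz, Ozsv\'ath, and Thurston. Suppose that $(V,D)$ represents $\CFD(M,\alpha,\beta;\spin)$.

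First, $\CFA(M,\alpha,\beta;\bar\spin)$ is homotopy equivalent to the differential module $(\Alg\otimes V,\partial)$ \cite[Theorem 3]{LOT-mor}. Here the left action is turned into a right action by the anti-automorphism of $\Alg$ that exchanges $\iota_0\leftrightarrow\iota_1$ and $\rho_1\leftrightarrow\rho_3$ and fixes $\rho_2$.

Second, $\CFD\simeq\CFA\boxtimes\CFDD(\mathbb I)$, where $\CFDD(\mathbb I)$ has two generators, with idempotents $\iota_0\otimes\iota_0$ and $\iota_1\otimes\iota_1$, and differential
\[\rho_1\otimes\rho_3+\rho_2\otimes\rho_2+\rho_3\otimes\rho_1+\rho_{123}\otimes\rho_{123}\]
\cite[Corollary 1.1 and Proposition 10.1]{LOT-bim}.

When we combine these, the two exchanges of $\rho_1$ and $\rho_3$ cancel. Thus $\CFD(M,\alpha,\beta;\bar\spin)$ is represented by the type D structure $(V^c,D^c)$ with
\begin{equation}\label{eq:conjugate}
\begin{gathered}
V^c_0=\iota_1\Alg\otimes V,\qquad V^c_1=\iota_0\Alg\otimes V,\qquad D^c_\emptyset=\partial,\qquad D^c_{12}=D^c_{23}=0,\\
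D^c_I=\text{left multiplication by }\rho_I\quad\text{for }I=1,\,2,\,3,\,123.
\end{gathered}
\end{equation}
This is also the model of conjugation from which \cite{HRW2} starts.

\section{Knot Floer homology}\label{sec:knot}

\begin{proposition}\label{prop:commute}
The maps of Lemma \ref{lem:cancel} satisfy $D_3D_2D_1D_0=D_1D_0D_3D_2$ on $V_0$.
\end{proposition}

\begin{proof}
The generators of $W_0$ are those that occupy the $\alpha$-arc $a$ separating quadrants $2,3$ from quadrants $0,1$. Let $\Phi\colon W_0\to W_0$ count the index one curves with exactly one puncture at east infinity, asymptotic to the chord that runs across quadrants $3$ and $2$. Define $\Psi$ in the same way, using quadrants $1$ and $0$.

These counts occur in the type A modules. If $\sigma$ and $\tau$ are the chords across quadrant $3$ and quadrant $2$, then in $\CFA(\sH)$ we have, by definition,
\[m_1=D_\emptyset,\qquad m_2(\cdot,\sigma)=D_3,\qquad m_2(\cdot,\tau)=D_2,\qquad m_2(\cdot,\sigma\tau)=\Phi.\]
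The $A_\infty$ relation with inputs $\sigma,\tau$ says that $m_3(\cdot,\sigma,\tau)$ is a chain homotopy from $D_3D_2$ to $\Phi$. The same relation in $\CFA(\sH^e)$ gives a chain homotopy from $D_1D_0$ to $\Psi$. It remains to show that $\Phi$ and $\Psi$ commute up to homotopy.

Fill in the puncture $p$, close up $a$ to the circle $a\cup\{p\}$, and erase the other arc. Place basepoints near $p$, with $w$ on the side of quadrants $2,3$ and $z$ on the side of quadrants $0,1$. The result is a doubly pointed diagram for the core of a Dehn filling of $M$, and its generators span $W_0$. The almost complex structure extends over $p$. The transversality arguments perturb it away from $p$, so we may take it to be generic for the closed diagram too.

Let $\partial_{ij}$ count the index one curves in the closed diagram with $(n_w,n_z)=(i,j)$, in the cylindrical formulation \cite{Lipshitz}. These sums are finite by provincial admissibility, since two domains with the same endpoints and the same $(n_w,n_z)$ differ by a provincial periodic domain. We claim that
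\begin{equation}\label{eq:identify}
\partial_{00}=D_\emptyset,\qquad\partial_{10}=\Phi,\qquad\partial_{01}=\Psi.
\end{equation}

Let $u$ be a curve in the closed diagram, with source $S$, and let $f$ be its projection to $\Sigma\cup\{p\}$. Near $f^{-1}(p)$ the map $f$ is holomorphic. It is not locally constant there, because each component of $S$ has boundary on a $\beta$-circle. An interior point of $f^{-1}(p)$ contributes positively to both $n_w$ and $n_z$. A boundary point at which $f$ vanishes to order $k$ contributes $k$ to $n_w+n_z$. So the curves with $n_w=n_z=0$ are those that miss $p$, and these are the provincial curves counted by $D_\emptyset$.

If $(n_w,n_z)=(1,0)$, then $f^{-1}(p)$ is a single boundary point, and $f$ identifies a neighbourhood of it with the half-disk containing $w$. Deleting this point gives a bordered curve with one east puncture, asymptotic to $\sigma\tau$. Conversely, such a bordered curve has no boundary on the erased arc, and it extends holomorphically over its puncture by Schwarz reflection in each factor. Neither operation affects embeddedness. Nor does it affect the index, which is $g-\chi(S)+2e$ in the closed diagram \cite[Section 4]{Lipshitz} and $g-\chi(S)+2e+1$ for a bordered curve with one east puncture \cite[Chapter 5]{LOT}. Indeed, the Euler measure $e$ of the domain drops by $\frac12$ when the half-disk is removed. Hence $\partial_{10}=\Phi$. The same argument gives $\partial_{01}=\Psi$, proving \eqref{eq:identify}.

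Now recall that $\partial^2=0$ holds in a closed diagram one homotopy class at a time: each class of index two contains an even number of broken curves \cite[Section 4]{OS}, \cite[Section 8]{Lipshitz}. (The proof in \cite{Lipshitz} perturbs the almost complex structure slightly. This does not change the counts \eqref{eq:identify}, which come from finitely many compact, transversely cut out moduli spaces.) Summing over the classes with $(n_w,n_z)=(1,1)$ gives
\[\Phi\Psi+\Psi\Phi=D_\emptyset\,\partial_{11}+\partial_{11}D_\emptyset.\qedhere\]
\end{proof}

\section{Symmetry of the invariant}\label{sec:sym}

\subsection{The equivalence}
What remains is linear algebra.

\begin{proposition}\label{prop:formula}
Let $V$ carry maps $D_I$ that satisfy \eqref{eq:commute} and \eqref{eq:relations}, with $D_\emptyset=0$. Then the type D structures $(V,D^e)$ and $(V^c,D^c)$ defined by \eqref{eq:elliptic} and \eqref{eq:conjugate} are homotopy equivalent.
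\end{proposition}

\begin{proof}
Choose a linear map $R\colon V_1\to V_0$ with $D_3RD_3=D_3$, and set
\[F=D_1D_0D_3,\qquad T=D_{301}+F+D_3RF.\]
By \eqref{eq:commute} we have $FD_2=D_3D_2D_1D_0$, so $D_3RFD_2=FD_2$. Therefore
\begin{equation}\label{eq:T}
TD_2=D_{301}D_2.
\end{equation}
This is the only place where \eqref{eq:commute} is used.

For $b\in\Alg$ and a linear map $f$ on $V$, write $bf$ for the map $x\mapsto b\otimes xf$ from $V$ to $\Alg\otimes V$, omitting $f$ if it is the identity. In this notation, following a map by left multiplication by $\rho_I$ amounts to writing $\rho_I$ in front of it. Define $G_\emptyset$ to be
\[P=\iota_1D_1+\rho_2D_{12}+\rho_{23}D_{123}\quad\text{on }V_0,\qquad Q=\rho_3\quad\text{on }V_1,\]
and put
\begin{align*}
G_1&=\iota_0+\rho_3(D_{30}D_{123}+TD_{23}), & G_{12}&=\iota_1T,\\
G_2&=\iota_1D_{01}+\rho_2D_{012}, & G_{23}&=\rho_3RF,\\
G_3&=0, & G_{123}&=D_1(\iota_0D_0+\rho_1G_2).
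\end{align*}

\smallskip\noindent\emph{$G$ is a morphism from $(V,D^e)$ to $(V^c,D^c)$.}
The differential $\partial$ commutes with left multiplication, and
\[\iota_0\partial=\rho_1P+\rho_3D_3,\qquad\iota_1\partial=\rho_2D_2+\rho_{23}D_{23},\qquad\rho_2\partial=\rho_{23}D_3,\qquad\rho_3\partial=\rho_{23}\partial=0.\]
We check \eqref{eq:morphism} for each of the seven words. Below, $[I]$ denotes the relation \eqref{eq:relations} for the word $I$.

\begin{itemize}
\item[$\emptyset$:] We have $Q\partial=0$, and $P\partial=\rho_2D_1D_2+\rho_{23}(D_1D_{23}+D_{12}D_3)$ vanishes by $[12]$ and $[123]$.

\item[$1$:] We need $G_1\partial=D_3Q+\rho_1P$. Both sides equal $\iota_0\partial$.

\item[$2$:] We need $G_2\partial=D_0P+\rho_2Q$. This reads
\[\rho_2D_{01}D_2+\rho_{23}(D_{01}D_{23}+D_{012}D_3)=\iota_1D_0D_1+\rho_2D_0D_{12}+\rho_{23}(D_0D_{123}+\operatorname{id}),\]
and it follows from $[01]$, $[012]$ and $[0123]$.

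\item[$3$:] We need $0=D_1Q+\rho_3P$. Both terms equal $\rho_3D_1$.

\item[$12$:] We need $G_{12}\partial=D_{30}P+D_3G_2+\rho_2G_1$. The left side is $\rho_2TD_2+\rho_{23}TD_{23}$. The right side is
\[\iota_1(D_{30}D_1+D_3D_{01})+\rho_2(D_{30}D_{12}+D_3D_{012}+\operatorname{id})+\rho_{23}TD_{23}.\]
They agree by $[301]$, $[3012]$ and \eqref{eq:T}.

\item[$23$:] We need $G_{23}\partial=D_{01}Q+\rho_3G_2$. The left side is zero, and both terms on the right equal $\rho_3D_{01}$.

\item[$123$:] We need $G_{123}\partial=D_{301}Q+D_3G_{23}+\rho_3G_{12}+\rho_{123}P$. The right side is
\[\rho_3(D_{301}+D_3RF+T)+\rho_{123}D_1=\rho_3F+\rho_{123}D_1.\]
By the case of the word $2$, the left side is
\[D_1D_0(\rho_1P+\rho_3D_3)+D_1(\rho_1D_0P+\rho_{123})=\rho_3F+\rho_{123}D_1.\]
\end{itemize}

\smallskip\noindent\emph{$G_\emptyset$ is a quasi-isomorphism.}
Consider the following endomorphisms of $C=V_0\oplus V_1\oplus V_0\oplus V_1$, acting on row vectors:
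\[
d=\begin{pmatrix}0&D_1&D_{12}&D_{123}\\0&0&D_2&D_{23}\\0&0&0&D_3\\0&0&0&0\end{pmatrix},\qquad
H=\begin{pmatrix}0&0&0&0\\D_{230}&0&0&0\\D_{30}&D_{301}&0&0\\D_0&D_{01}&D_{012}&0\end{pmatrix}.
\]
The space $\iota_1\Alg$ has basis $\iota_1,\rho_2,\rho_{23}$, so $(C,d)$ is the mapping cone of $P$. The space $\iota_0\Alg$ has basis $\iota_0,\rho_1,\rho_{12},\rho_{123},\rho_3$, so $(C,d)$ is also the cokernel of the injective chain map $Q$. It therefore suffices to show that $C$ is acyclic.

The entries of $dH+Hd$ on and below the diagonal are the left sides of \eqref{eq:relations} for the ten words containing $0$, with the words of length four on the diagonal. Thus $dH+Hd$ is upper triangular with identity maps on the diagonal. It is then both invertible and null-homotopic, so $C$ is acyclic. By Lemma \ref{lem:cancel}, $G$ is a homotopy equivalence.
\end{proof}

\begin{remark}
Suppose that we delete $D^c_{123}$ from \eqref{eq:conjugate}. Then the same formulas, with $F$ and $G_{123}$ replaced by zero, give an equivalence without assuming \eqref{eq:commute}. This matches the observation in \cite{HRW2} that the conjugation and elliptic bimodules differ by a single operation.
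\end{remark}

\subsection{Conjugation, curves, and mutation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V$ be the $\spin$-summand of the space in Lemma \ref{lem:cancel}. By Section \ref{sec:coeff}, $(V,D^e)$ represents $\CFD(M,-\alpha,-\beta;\spin)$ and $(V^c,D^c)$ represents $\CFD(M,\alpha,\beta;\bar\spin)$. Propositions \ref{prop:commute} and \ref{prop:formula} give the first equivalence in the theorem. The second holds because tensoring with the bimodule of a mapping class reparametrizes the boundary by that class \cite[Theorem 11]{LOT-bim}.

Summing over $\spin$ gives
\begin{equation}\label{eq:total}
\CFD(M,\alpha,\beta)\simeq\CFD(M,-\alpha,-\beta).
\end{equation}
The homotopy type of $\CFD(M,\alpha,\beta)$ determines decorated curves in a standard punctured torus. The invariant $\HFhat(M)$ is their image under the parametrization, and it does not depend on the parametrization used \cite[Theorem 1.1]{HRW1}. By \eqref{eq:total}, the parametrizations $(\alpha,\beta)$ and $(-\alpha,-\beta)$ give the same decorated curves in the standard torus. They differ by the elliptic involution fixing $z$, so this involution preserves $\HFhat(M)$.
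\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mutation}]
Fix a parametrization of $\partial M_0$, and let $(\alpha,\beta)$ be the parametrization of $\partial M_1$ matched with it by $h$. By the pairing theorem \cite[Theorem 1.3]{LOT}, the two groups are the homologies of $\CFA(M_0)\boxtimes\CFD(M_1,\alpha,\beta)$ and $\CFA(M_0)\boxtimes\CFD(M_1,-\alpha,-\beta)$, for a bounded model of $\CFA(M_0)$. They are isomorphic by \eqref{eq:total}.
\end{proof}

\end{document}
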